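\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Phat}{\widehat{\mathbb{P}}}
\newcommand{\Ehat}{\widehat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\w}{\omega}

\begin{document}

\title[Stationary directed polymers: a short proof]{A short proof of uniqueness and ergodicity\\ of stationary directed polymers on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

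\begin{abstract}
We give a short proof of two theorems of Janjigian and Rassoul-Agha on stationary directed polymers on $\Z^2$ with i.i.d.\ weights. The first says that an ergodic corrector distribution is determined by the law of the weights and one coordinate of its mean vector. The second says that ergodicity holds when the mean vector is extreme in a superdifferential of the limiting free energy. We couple two correctors over the same weights and take positive parts in the cocycle identity on one lattice square. Stationarity turns the resulting inequality into an equality, and this orders the two correctors. The uniqueness argument needs neither independence nor moments of the weights. It also shows that the corrector is a function of the weights.
\end{abstract}

\maketitle

\section{Introduction}

The {\sl directed polymer in a random environment} goes back to Huse and Henley \cite{HH}; see \cite{Com} for an account of the subject. In the plane it is expected to belong to the Kardar-Parisi-Zhang universality class, and the constants in the conjectured limit theorems are computed from its stationary versions \cite{Spo}. These are explicit for the log-gamma polymer \cite{Sep}. For general weights, a stationary polymer is described by a {\sl corrector}, also called a Busemann cocycle, which plays the role of a logarithmic ratio of partition functions. Stationary correctors were constructed for i.i.d.\ weights with more than two moments in \cite{JR-aop}.

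Janjigian and Rassoul-Agha \cite{JR} proved that an ergodic corrector distribution is determined by its mean, and gave a criterion for ergodicity in terms of the limiting free energy. Their proof adapts a queueing argument of Chang \cite{Cha}. It solves a recursion along an infinite row to define an update map on laws of stationary sequences. This map is shown to preserve means and to strictly decrease the $\bar\rho$ distance between distinct ergodic laws with the same mean. The ergodicity criterion requires a further study of the ergodic components of a fixed point.

Janjigian, Rassoul-Agha, and Sepp\"al\"ainen \cite{JRS26} recently found a second approach, with the stronger conclusion that the corrector is a function of the weights. They show that the extremal semi-infinite Gibbs measures form a closed, totally ordered set. They use the Licea-Newman coalescence argument \cite{LN} to prove that correctors generate extremal Gibbs measures, and conclude with a shift-covariant quantile construction, motivated by \cite{AH} and used at zero temperature in \cite{JRS25}. Their hypotheses allow dependent weights and include all nondegenerate i.i.d.\ weights with more than two moments.\smallskip

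Here we derive both theorems of \cite{JR} from a computation on a single lattice square. It shows that two jointly stationary integrable correctors for the same weights are almost surely equal or strictly ordered (Proposition \ref{prop:order}). Equality of the means then excludes strict order. No update map, distance between processes, ergodic decomposition, or Gibbs measure on paths is needed. Beyond textbook facts, the only result we quote is the existence of the limiting free energy, which enters the statement of the ergodicity criterion and plays no part in uniqueness.

The plan of coupling two stationary solutions, ordering them, and comparing their means is not new. Liggett \cite{Lig} used it for the exclusion process. The closest argument to ours is that of Dunlap, Graham, and Ryzhik \cite{DGR} for the stochastic Burgers equation, where transversal crossings are excluded because they would decrease an $L^1$ norm, and degenerate ones by the strong maximum principle. Our inequality \eqref{eq:key} is a local form of this $L^1$ contraction, which also underlies \cite{Cha,JR}. The coupling we use, and the way it yields a function of the weights, come from the Yamada-Watanabe argument \cite{YW,Kur}. In ergodic theory this coupling is known as the relatively independent joining. What we add is the observation that, once the coupling is invariant under both lattice shifts, the contraction and its case of equality can be read off directly from the two equations that define a corrector.\smallskip

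Section \ref{sec:setting} contains the definitions and Section \ref{sec:results} the statements. Section \ref{sec:prelims} supplies two preliminary lemmas, Section \ref{sec:order} proves the ordering, and Section \ref{sec:proofs} deduces the theorems.

\section{Setting}\label{sec:setting}

\subsection{Weights and partition functions}
A configuration of {\sl weights} is a point $\w=(\w_x)_{x\in\Z^2}$ of $\Omega_0=\R^{\Z^2}$. All product spaces carry their product Borel $\sigma$-algebras. For $x\in\Z_+^2$ the {\sl partition function} is
\[Z_{0,x}=\sum_{(x_k)}e^{\sum_{k=1}^n\w_{x_k}},\]
where the sum runs over paths $0=x_0,x_1,\dotsc,x_n=x$ with steps in $\{e_1,e_2\}$. In particular, $Z_{0,0}=1$. Put $Z_{0,x}=0$ for $x\notin\Z_+^2$. Splitting according to the last step gives
\begin{equation}\label{eq:Zrec}
Z_{0,x}=e^{\w_x}(Z_{0,x-e_1}+Z_{0,x-e_2}),\quad x\in\Z_+^2\setminus\{0\}.
\end{equation}

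\subsection{Corrector distributions}
Let $\Omega_1=\R^{\Z^2\times\Z^2}$. We call $B\in\Omega_1$ a {\sl corrector} for $\w$ if it has the {\sl cocycle} and {\sl recovery} properties: for all $x,y,z\in\Z^2$,
\begin{align}
&B(x,y)+B(y,z)=B(x,z),\label{eq:cocycle}\\
&e^{-B(x-e_1,x)}+e^{-B(x-e_2,x)}=e^{-\w_x}.\label{eq:recovery}
\end{align}
The first equation implies $B(x,x)=0$ and $B(y,x)=-B(x,y)$. The second says that the two numbers $e^{\w_x-B(x-e_i,x)}$ sum to one. They are the probabilities with which the associated polymer steps from $x$ to $x-e_i$.

The shifts $T_z$, $z\in\Z^2$, act by $(T_z\w)_x=\w_{x+z}$ and $(T_zB)(x,y)=B(x+z,y+z)$, and act simultaneously on all factors of a product of these spaces. A measure is {\sl stationary} if every $T_z$ preserves it. It is {\sl $T_z$-ergodic} if each event $A$ with $T_zA=A$ has probability $0$ or $1$. An event is {\sl invariant} if $T_zA=A$ for all $z\in\Z^2$. Let $\cI$ be the $\sigma$-algebra of invariant events in $\Omega=\Omega_0\times\Omega_1$.

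A probability measure $\P$ on $\Omega$ is a {\sl stationary $L^1$ corrector distribution with $\Omega_0$-marginal $\P_0$} if
\begin{enumerate}
\item[(a)] $\P$ is stationary and $\w$ has law $\P_0$,
\item[(b)] $\E[|B(x,y)|]<\infty$ for all $x,y\in\Z^2$,
\item[(c)] $B$ is almost surely a corrector for $\w$.
\end{enumerate}
The definition in \cite{JR} has one more requirement, called future-independence. We do not impose it, so our results apply in particular to the distributions considered there.

By (a), (b), and \eqref{eq:cocycle}, the function $x\mapsto\E[B(0,x)]$ is additive. It therefore equals $\bfm_\P\cdot x$ for some $\bfm_\P\in\R^2$, the {\sl mean vector} of $\P$.

\section{Main results}\label{sec:results}

We begin with uniqueness. For future-independent distributions this is \cite[Theorem 3.1]{JR}.

\begin{theorem}\label{thm:uniqueness}
Let the weights be i.i.d.\ and integrable under $\P_0$, and let $i\in\{1,2\}$. Suppose $\P$ and $\P'$ are $T_{e_i}$-ergodic stationary $L^1$ corrector distributions with $\Omega_0$-marginal $\P_0$. If $\bfm_\P\cdot e_i=\bfm_{\P'}\cdot e_i$, then $\P=\P'$.
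\end{theorem}

For the second result, suppose the weights are i.i.d.\ under $\P_0$ and lie in $L^p$ for some $p>2$. By \cite[Theorems 2.2, 2.4, 2.6, and 3.2]{RS}, there is a deterministic function $\Lambda:\R_+^2\to\R$, the {\sl limiting free energy}, which is continuous, concave, and homogeneous of degree one, and satisfies
\begin{equation}\label{eq:fe}
\lim_{n\to\infty}n^{-1}\log Z_{0,\lfloor n\xi\rfloor}=\Lambda(\xi)\quad\text{$\P_0$-almost surely, for each $\xi\in\R_+^2$.}
\end{equation}
Its {\sl superdifferential} $\partial\Lambda(\xi)$ at $\xi\in(0,\infty)^2$ is the convex set of $\bfb\in\R^2$ such that $\Lambda(\zeta)-\Lambda(\xi)\le\bfb\cdot(\zeta-\xi)$ for all $\zeta\in\R_+^2$. Testing with $\zeta=0$ and $\zeta=2\xi$ shows that
\begin{equation}\label{eq:super}
\partial\Lambda(\xi)=\bigl\{\bfb\in\R^2:\bfb\cdot\xi=\Lambda(\xi)\text{ and }\bfb\cdot\zeta\ge\Lambda(\zeta)\text{ for all }\zeta\in\R_+^2\bigr\}.
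\end{equation}
The cases $z=e_1$ and $z=e_2$ of the next theorem contain \cite[Theorem 3.5]{JR}.

\begin{theorem}\label{thm:ergodicity}
Let the weights be i.i.d.\ under $\P_0$ and in $L^p$ for some $p>2$. Let $\P$ be a stationary $L^1$ corrector distribution with $\Omega_0$-marginal $\P_0$. If $\bfm_\P$ is an extreme point of $\partial\Lambda(\xi)$ for some $\xi\in(0,\infty)^2$, then $\P$ is $T_z$-ergodic for every $z\ne0$.
\end{theorem}

Both theorems follow from one statement, in which nothing but stationarity is asked of the weights. Under additional hypotheses on $\P_0$, the corresponding results are in \cite{JRS26}.

\begin{theorem}\label{thm:general}
Let $\P_0$ be any stationary probability measure on $\Omega_0$. Let $\alpha\in\R$ and $i\in\{1,2\}$. At most one stationary $L^1$ corrector distribution $\P$ with $\Omega_0$-marginal $\P_0$ satisfies
\begin{equation}\label{eq:mean}
\E[B(0,e_i)\,|\,\cI]=\alpha\quad\text{almost surely.}
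\end{equation}
Under such a $\P$ we have $B=F(\w)$ almost surely, where $F:\Omega_0\to\Omega_1$ is a Borel map with $F\circ T_z=T_z\circ F$ $\P_0$-almost surely for each $z\in\Z^2$.
\end{theorem}

\section{Preliminaries}\label{sec:prelims}

We first place two correctors over the same weights. Let $\P$ and $\P'$ be stationary probability measures on $\Omega$ with the same $\Omega_0$-marginal $\P_0$. Let $\kappa_\w$ and $\kappa'_\w$ be regular conditional distributions of $B$ given $\w$ under $\P$ and $\P'$, respectively. These exist because $\Omega_1$ is Polish. On $\Omega_0\times\Omega_1\times\Omega_1$ define
\begin{equation}\label{eq:coupling}
\Phat(d\w,dB,dB')=\P_0(d\w)\,\kappa_\w(dB)\,\kappa'_\w(dB').
\end{equation}
Under $\Phat$, the pair $(\w,B)$ has law $\P$ and the pair $(\w,B')$ has law $\P'$.

\begin{lemma}\label{lm:coupling}
The measure $\Phat$ is stationary.
\end{lemma}

\begin{proof}
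Under $\P$, the pair $(T_z\w,T_zB)$ again has law $\P$, and conditioning on $T_z\w$ is the same as conditioning on $\w$. Computing the conditional law of $T_zB$ in these two ways gives
\begin{equation}\label{eq:kappa}
\kappa_{T_z\w}=\kappa_\w\circ T_z^{-1}\quad\text{for $\P_0$-almost every $\w$.}
\end{equation}
The same identity holds for $\kappa'$, and hence for $\kappa\otimes\kappa'$. Since $T_z$ preserves $\P_0$, it preserves $\Phat$.
\end{proof}

The next lemma is needed only for Theorem \ref{thm:ergodicity}. It is known from \cite[Lemma 4.5]{JR-aop}, and we include a full proof.

\begin{lemma}\label{lm:extreme}
Under the hypotheses of Theorem \ref{thm:ergodicity}, $\E[B(0,e_1)\,|\,\cI]=\bfm_\P\cdot e_1$ almost surely.
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:recovery} by $e^{\w_x+B(0,x)}$ gives $e^{B(0,x)}=e^{\w_x}(e^{B(0,x-e_1)}+e^{B(0,x-e_2)})$. Comparison with \eqref{eq:Zrec} and induction on $x\cdot(e_1+e_2)$ yield
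\begin{equation}\label{eq:ZB}
\log Z_{0,x}\le B(0,x),\quad x\in\Z_+^2.
\end{equation}

Take $A\in\cI$ with $0<\P(A)<1$. Then $\P(\,\cdot\,|A)$ is a stationary $L^1$ corrector distribution, under which \eqref{eq:fe} and \eqref{eq:ZB} still hold almost surely. Call its mean vector $\bfm_A$. For $x\in\Z_+^2$, the ergodic theorem shows that $n^{-1}B(0,nx)=n^{-1}\sum_{k=0}^{n-1}B(kx,(k+1)x)$ converges $\P(\,\cdot\,|A)$-almost surely to a limit with mean $\bfm_A\cdot x$. This limit is at least $\Lambda(x)$, by \eqref{eq:fe} and \eqref{eq:ZB}. Homogeneity and continuity then give $\bfm_A\cdot\zeta\ge\Lambda(\zeta)$ for all $\zeta\in\R_+^2$. The same is true of $\bfm_{A^c}$.

Now $\bfm_\P=\P(A)\bfm_A+\P(A^c)\bfm_{A^c}$ and $\bfm_\P\cdot\xi=\Lambda(\xi)$. Hence $\bfm_A\cdot\xi=\bfm_{A^c}\cdot\xi=\Lambda(\xi)$, and both vectors lie in $\partial\Lambda(\xi)$ by \eqref{eq:super}. Extremality forces $\bfm_A=\bfm_\P$. Thus $\E[B(0,e_1)\one_A]=\P(A)\,\bfm_\P\cdot e_1$. This identity is trivial when $\P(A)\in\{0,1\}$, so it holds for all $A\in\cI$.
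\end{proof}

\section{Ordering of coupled correctors}\label{sec:order}

For $B,B'\in\Omega_1$, write $B\succ B'$ if
\[B(x-e_1,x)>B'(x-e_1,x)\quad\text{and}\quad B(x-e_2,x)<B'(x-e_2,x)\quad\text{for all }x\in\Z^2.\]

\begin{proposition}\label{prop:order}
Suppose $(\w,B,B')$ has a stationary law, $B$ and $B'$ are almost surely correctors for $\w$, and all coordinates of $B$ and $B'$ are integrable. Then almost surely $B\succ B'$, $B'\succ B$, or $B=B'$.
\end{proposition}

\begin{proof}
Let $D=B-B'$ and
\[a_x=D(x-e_1,x),\qquad b_x=D(x,x-e_2)=-D(x-e_2,x).\]
The sum in \eqref{eq:recovery} has the same value for $B$ and $B'$. So its first term is smaller for $B$ exactly when its second term is larger for $B$. That is,
\begin{equation}\label{eq:sign}
a_x>0\iff b_x>0.
\end{equation}
Evaluate $D(x-e_1,x-e_2)$ with the cocycle property, once through $x$ and once through $x-e_1-e_2$:
\begin{equation}\label{eq:square}
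a_x+b_x=a_{x-e_2}+b_{x-e_1}.
\end{equation}
With $t^+=\max(t,0)$, relations \eqref{eq:sign} and \eqref{eq:square} give
\begin{equation}\label{eq:key}
a_x^++b_x^+=(a_x+b_x)^+=(a_{x-e_2}+b_{x-e_1})^+\le a_{x-e_2}^++b_{x-e_1}^+.
\end{equation}
By stationarity, the two ends of \eqref{eq:key} have the same finite expectation. They are therefore almost surely equal.

Let $A_x=\{a_x>0\}$. By \eqref{eq:sign}, the left end of \eqref{eq:key} is positive exactly on $A_x$, and the right end exactly on $A_{x-e_2}\cup A_{x-e_1}$. Hence, up to a null set,
\[A_x=A_{x-e_1}\cup A_{x-e_2}.\]
The events $A_x$, $A_{x-e_1}$, and $A_{x-e_2}$ have the same probability, so they coincide up to null sets. Since $x$ is arbitrary, all the events $A_x$ coincide up to null sets.

Thus, almost surely, either $B\succ B'$ or $a_x,b_x\le0$ for all $x$. Exchanging $B$ and $B'$, either $B'\succ B$ or $a_x,b_x\ge0$ for all $x$. If neither strict order holds, then the cocycle $D$ vanishes on every nearest-neighbor edge, and so $D=0$.
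\end{proof}

\begin{remark}
Positive temperature is used in \eqref{eq:sign}. The recovery equation of last-passage percolation gives only $a_xb_x\ge0$, so this proof does not cover the zero-temperature results of \cite{JRS25}.
\end{remark}

\section{Proof of Theorems \ref{thm:uniqueness}, \ref{thm:ergodicity}, and \ref{thm:general}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\P$ and $\P'$ be two distributions as in the statement, possibly equal, and couple them by \eqref{eq:coupling}. The event $A=\{B\succ B'\}$ is invariant. Write $\Phat(A\,|\,\w,B)=g(\w,B)$. Each shift preserves $\Phat$, the event $A$, and the $\sigma$-algebra generated by $(\w,B)$. Hence $g\circ T_z=g$ $\P$-almost surely for every $z$, so $g$ has an $\cI$-measurable version. By \eqref{eq:mean},
\[\Ehat[B(0,e_i)\one_A]=\E[B(0,e_i)\,g]=\alpha\,\E[g]=\alpha\,\Phat(A).\]
The same computation applies to $B'$. Therefore
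\[\Ehat\bigl[\bigl(B(0,e_i)-B'(0,e_i)\bigr)\one_A\bigr]=0.\]
Throughout $A$ the integrand is strictly positive if $i=1$ and strictly negative if $i=2$. So $\Phat(B\succ B')=0$, and by symmetry $\Phat(B'\succ B)=0$. Lemma \ref{lm:coupling} and Proposition \ref{prop:order} now give $\Phat(B=B')=1$. In particular, $\P=\P'$.

Moreover, for $\P_0$-almost every $\w$, the product measure $\kappa_\w\otimes\kappa'_\w$ is carried by the diagonal, which forces $\kappa_\w$ to be a point mass. Its location is $F(\w)$, where $F(\w)(x,y)=\E[B(x,y)\,|\,\w]$ is Borel. By \eqref{eq:kappa}, $F$ commutes with the shifts almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
Every event in $\cI$ is fixed by $T_{e_i}$, so $\cI$ is trivial under both $\P$ and $\P'$. Both measures therefore satisfy \eqref{eq:mean} with $\alpha=\bfm_\P\cdot e_i$, and Theorem \ref{thm:general} gives $\P=\P'$.
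\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ergodicity}]
By Lemma \ref{lm:extreme}, \eqref{eq:mean} holds with $i=1$. By Theorem \ref{thm:general}, $\P$ is the image of $\P_0$ under the map $\w\mapsto(\w,F(\w))$, which commutes with the shifts almost surely. If $T_zA=A$, then the preimage of $A$ is $T_z$-invariant up to a $\P_0$-null set. An i.i.d.\ measure is $T_z$-ergodic for every $z\ne0$, so $\P(A)\in\{0,1\}$.
\end{proof}

\end{document}
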